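\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\DD}{\mathbf{D}}
\numberwithin{equation}{section}

\title{Weyl bound for trilinear periods via the Abel transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,f_2$ be holomorphic forms of equal weight on a compact hyperbolic orbifold. Adve, Bonifacio, Kravchuk, Maz\'a\v{c}, Pal, Radcliffe and Rogelberg proved a Weyl bound for the spectral coefficients of $f_1\overline{f_2}$. We give a short proof, which also removes the factor $T^\varepsilon$ from their bound. An Abel transform turns the crossing equation into an exact identity between two exponential sums, so no asymptotics for special functions are needed.
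\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a cocompact lattice $\Gamma$ in $G=\PSL_2(\R)$, acting on the upper half-plane $\HH$. It may be non-arithmetic and may contain elliptic elements. Scale hyperbolic area to be a probability measure on $\Gamma\backslash\HH$. Choose a real orthonormal basis $\{\varphi_r\}_{r\geq0}$ of Laplace eigenfunctions, and write the eigenvalues as $s_r(1-s_r)$, where
\[
s_r\in(\tfrac12,1]\cup(\tfrac12+i\R_{\geq0}),\qquad t_r=\im s_r .
\]
Given an integer $k\geq1$ and holomorphic modular forms $f_1,f_2$ of weight $2k$ for $\Gamma$, the trilinear periods and their normalizations are
\[
C_r=\langle y^{2k}f_1\overline{f_2},\varphi_r\rangle_{L^2(\Gamma\backslash\HH)},
\qquad
\widetilde C_r=\begin{cases} C_r&\text{if }t_r\leq1,\\ t_r^{1-2k}e^{\pi t_r/2}C_r&\text{if }t_r>1.\end{cases}
\]
\textit{Implicit constants may depend on $\Gamma,k,f_1,f_2$, and on nothing else.} We prove the following two bounds. The second is used in the proof of the first.

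\begin{thm}[Weyl bound]\label{thm:Weyl}
For $1\leq H\leq T$,
\begin{equation}\label{eqn:general}
\sum_{|t_r-T|\leq H}|\widetilde C_r|^2\lesssim TH+T^{\frac32}H^{-\frac12}.
\end{equation}
In particular, for every $T\geq1$,
\begin{equation}\label{eqn:Weyl}
\sum_{|t_r-T|\leq T^{1/3}}|\widetilde C_r|^2\lesssim T^{\frac43}.
\end{equation}
\end{thm}

\begin{prop}[Convexity bound]\label{prop:convexity}
For $T\geq1$, one has $\sum_{t_r\leq T}|\widetilde C_r|^2\lesssim T^2$.
\end{prop}

With $T^{4/3+\varepsilon}$ on the right, \eqref{eqn:Weyl} is the main theorem of Adve, Bonifacio, Kravchuk, Maz\'a\v{c}, Pal, Radcliffe and Rogelberg \cite[Theorem~1.1]{ABK}. They also prove Proposition~\ref{prop:convexity}, and in \cite[Section~2]{ABK} they deduce the Weyl bound for a family of triple product $L$-functions.

The correct exponential rate of decay of such periods goes back to Good \cite{Good} and Sarnak \cite{Sarnak}. The table records the main bounds for the left side of \eqref{eqn:general} and for its analogue for Maass forms.

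\begin{center}
\smallskip
\begin{tabular}{|l|l|l|c|c|}
\hline
\textbf{Reference}&\textbf{Lattice}&\textbf{Forms}&$H$&\textbf{Bound}\\
\hline\hline
\cite{Good}&with cusps&holomorphic&$T$&$T^2$\\
\cite{BR04}&cocompact&Maass&$T$&$T^2$\\
\cite{BR10}&cocompact&Maass&$T^{1/3}$&$T^{5/3+\varepsilon}$\\
\cite{Suvitie}&$\PSL_2(\Z)$&holomorphic&$T^{1/3}$&$T^{4/3+\varepsilon}$\\
\cite{BJN}&$\PSL_2(\Z)$&either&$T^{1/3}$&$T^{4/3+\varepsilon}$\\
\cite{ABK}&cocompact&holomorphic&$T^{1/3}$&$T^{4/3+\varepsilon}$\\
Theorem~\ref{thm:Weyl}&cocompact&holomorphic&$T^{1/3}$&$T^{4/3}$\\
\hline
\end{tabular}
\smallskip
\end{center}

We owe the outline of the proof to \cite{ABK}, which in turn builds on \cite{BR10}. One starts from the crossing equation of Kravchuk, Maz\'a\v{c} and Pal \cite{KMP}, averages it over a short vertical segment, gains a square root from oscillation on the dual side, and finishes with the convexity bound. Both terms in \eqref{eqn:general} already appear in that argument. Its difficulty is that the summands of the crossing equation are hypergeometric functions. Sections~8--11 of \cite{ABK} are devoted to uniform asymptotics for these functions and their averages, in several ranges. They use Barnes integrals, Bessel asymptotics, integration by parts against the hypergeometric differential operator, and stationary phase.

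The new step here is to remove the hypergeometric functions before estimating anything. A single Abel transform does this on both sides at once, and gives the exact identity
\[
\int_u^{\pi/2}U(v)\,dv=\int_u^{\pi/2}K(u,v)\,U(v^*)\,dv
\]
of Theorem~\ref{thm:crossing}. Here $U$ is an exponential sum, $v\mapsto v^*$ is an elementary conformal map, and the kernel $K$ does not depend on the spectrum. The left side is essentially a Dirichlet series with nonnegative coefficients, so Fej\'er's kernel isolates a short interval with no error term. The right side needs only a size bound for $K$ and its first derivatives, and one application of van der Corput's lemma.

That the Abel transform exchanges spherical functions and exponentials is classical, and underlies the Selberg transform. In the conformal bootstrap, Song \cite{Song} observed that a half-derivative turns one-dimensional conformal blocks into powers; see also Poland and Rogelberg \cite{PR}.

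We use no result of \cite{ABK} or \cite{KMP}. Beyond basic spectral theory, we quote only the mean value property of eigenfunctions, Mehler's integrals for Legendre functions, and van der Corput's lemma. Each is stated before it is used.

\subsection{Organization}
Section~\ref{sec:crossing} proves the crossing equation and takes its Abel transform. Section~\ref{sec:strategy} is an informal guide to the rest. Section~\ref{sec:proofs} deduces the two bounds above from two estimates, which are proved in Sections~\ref{sec:trivial} and~\ref{sec:averaging}.

\subsection{Notation}
We write $A\lesssim B$ for $A=O(B)$, and $A\sim B$ for $A\lesssim B\lesssim A$. Logarithms and square roots take their principal values. Define $\tau_r$ by $s_r=\frac12+i\tau_r$. Thus either $\tau_r=t_r$, or $\tau_r$ is imaginary and $|\tau_r|\leq\frac12$.

\section{The crossing equation}\label{sec:crossing}

Since $f_1\overline{f_2}=\frac14\sum_{j=0}^3i^j|f_1+i^jf_2|^2$, \textit{we may and do assume that $f_1=f_2=f$}. Put $\rho=y^{2k}|f|^2$. Then the $C_r$ are real, $\rho=\sum_rC_r\varphi_r$ with convergence in $C^\infty$, and $\sum_rC_r^2<\infty$.

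For $X<1$ let $F_s(X)={}_2F_1(s,1-s;1;X)$, which is the Legendre function $P_{-s}(1-2X)$. For $|X|<1$,
\[
F_s(X)=\sum_{n\geq0}\kappa_n(s)X^n,\qquad
\kappa_n(s)=\frac1{(n!)^2}\prod_{j=0}^{n-1}\bigl(s(1-s)+j(j+1)\bigr).
\]
Note that $\kappa_n(s_r)\geq0$. We use two classical facts.

\begin{itemize}
\item \textit{Mean value property} \cite[Section~1.8]{Iwaniec}. If $\varphi$ is a Laplace eigenfunction on $\HH$ with eigenvalue $s(1-s)$, then its mean over a circle of hyperbolic radius $d$ is $F_s(-\sinh^2\frac d2)$ times its value at the center.
\item \textit{Mehler's integrals} \cite[Section~7.4]{Lebedev}. For $s=\frac12+i\tau\in\C$, $0<\theta<\pi$ and $d>0$,
\begin{align}
F_s(\sin^2\tfrac\theta2)&=\frac2\pi\int_0^\theta\frac{\cosh\tau\phi}{\sqrt{2\cos\phi-2\cos\theta}}\,d\phi,\label{eqn:Mehler1}\\
F_s(-\sinh^2\tfrac d2)&=\frac2\pi\int_0^d\frac{\cos\tau\phi}{\sqrt{2\cosh d-2\cosh\phi}}\,d\phi.\label{eqn:Mehler2}
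\end{align}
\end{itemize}

The next identity is due to \cite{KMP}; see \cite[Section~3]{ABK} and \cite{Adve} for other derivations. We need it only for real arguments, where it has a short proof.

\begin{prop}[Crossing equation]\label{prop:crossing}
For $0\leq X<1$,
\begin{equation}\label{eqn:KMP}
\sum_rC_r^2F_{s_r}(X)=(1-X)^{-2k}\sum_rC_r^2F_{s_r}\Bigl(\frac X{X-1}\Bigr),
\end{equation}
and both series converge.
\end{prop}

\begin{proof}
Fix a Cayley transform from the unit disc $\DD$ to $\HH$. For $g\in G$ and $w\in\DD$, let $gw\in\HH$ be the result of applying this transform and then $g$. The holomorphic function
\[
f_g(w)=f(gw)\Bigl(\frac12\,\frac{d(gw)}{dw}\Bigr)^k=\sum_{n\geq0}a_n(g)w^n
\]
depends only on $\Gamma g$. Since $\im(gw)=\frac12(1-|w|^2)\,|d(gw)/dw|$, we have $\rho(gw)=(1-|w|^2)^{2k}|f_g(w)|^2$.

Let $dg$ be the invariant probability measure on $\Gamma\backslash G$, and let $w_1,w_2\in\DD$ be at hyperbolic distance $d$. Averaging over the rotations about $w_1$ and using the mean value property gives
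\[
\int\varphi_r(gw_1)\varphi_{r'}(gw_2)\,dg=\delta_{rr'}F_{s_r}(\Xi),\qquad
\Xi=-\sinh^2\frac d2=-\frac{|w_1-w_2|^2}{(1-|w_1|^2)(1-|w_2|^2)}.
\]
Expanding both factors in $\int\rho(gw_1)\rho(gw_2)\,dg$, we find that
\begin{equation}\label{eqn:two_point}
(1-|w_1|^2)^{2k}(1-|w_2|^2)^{2k}\int|f_g(w_1)f_g(w_2)|^2\,dg=\sum_rC_r^2F_{s_r}(\Xi).
\end{equation}
The series may be differentiated termwise, because that of $\rho$ converges in $C^\infty$. We read \eqref{eqn:two_point} in two ways.

First, compare the Taylor coefficients of $w_1^n\overline{w}_2^{\,n}$ at the origin. For this we may discard all monomials containing $\overline w_1$ or $w_2$. Doing so turns the left side into $\int|a_0|^2f_g(w_1)\overline{f_g(w_2)}\,dg$, and turns $\Xi$ into $w_1\overline w_2$. Hence
\[
\int|a_0a_n|^2\,dg=\sum_rC_r^2\kappa_n(s_r).
\]
Second, set $w_1=0$ and average over the circle $|w_2|^2=X$. By Parseval's identity,
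\[
(1-X)^{2k}\sum_{n\geq0}X^n\int|a_0a_n|^2\,dg=\sum_rC_r^2F_{s_r}\Bigl(\frac X{X-1}\Bigr).
\]
Substitute the first formula into the second. All terms are nonnegative, so we may sum over $n$ first, and \eqref{eqn:KMP} follows.
\end{proof}

We now take the Abel transform. Let $S$ be the strip $0<\re v<\pi$. For $v=\xi+iy$,
\begin{equation}\label{eqn:trig}
\begin{gathered}
\sin v=\sin\xi\cosh y+i\cos\xi\sinh y,\qquad |\sin v|^2=\sin^2\xi+\sinh^2y,\\
\tan\frac v2=\frac{\sin\xi+i\sinh y}{\cos\xi+\cosh y}.
\end{gathered}
\end{equation}
In particular, $\sin v$ and $\tan\frac v2$ have positive real part on $S$. Therefore
\[
v^*=\frac\pi2+i\log\tan\frac v2
\]
defines a holomorphic map from $S$ to $S$, and
\begin{equation}\label{eqn:K}
K(u,v)=\frac2\pi\int_0^1\frac{z^{2-4k}}{\sqrt{z+\sin u}\,\sqrt{z+\sin v}}\,\frac{dp}{\sqrt{p(1-p)}},
\qquad z=(1-p)\sin u+p\sin v,
\end{equation}
is holomorphic on $S\times S$.

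\begin{thm}[Crossing equation, exponential form]\label{thm:crossing}
The series
\[
U(v)=\sum_rC_r^2\cosh\bigl(\tau_r(\pi-2v)\bigr)
\]
converges absolutely and locally uniformly on $S$. For every $u\in S$, along any path in $S$,
\begin{equation}\label{eqn:crossing}
\int_u^{\pi/2}U(v)\,dv=\int_u^{\pi/2}K(u,v)\,U(v^*)\,dv.
\end{equation}
\end{thm}

\begin{proof}
Let $z=\sin\alpha$ with $0<\alpha<\frac\pi2$. In \eqref{eqn:Mehler1} put $\theta=\pi-2\alpha$ and $\phi=\pi-2v$. In \eqref{eqn:Mehler2} put $\cosh\frac d2=1/z$ and $\phi=-2\log\tan\frac v2$, so that $\cosh\frac\phi2=1/\sin v$, $d\phi=-2\,dv/\sin v$ and $i\phi=\pi-2v^*$. The two integrals become
\[
F_s(1-z^2)=\frac2\pi\int_\alpha^{\pi/2}\frac{\cosh(\tau(\pi-2v))}{\sqrt{\sin^2v-z^2}}\,dv,\qquad
F_s(1-z^{-2})=\frac{2z}\pi\int_\alpha^{\pi/2}\frac{\cosh(\tau(\pi-2v^*))}{\sqrt{\sin^2v-z^2}}\,dv.
\]
When $\tau=\tau_r$, the first numerator is nonnegative and the second has modulus at most $1/\sin v$. So we may insert these formulas into \eqref{eqn:KMP}, with $X=1-z^2$, and sum under the integrals:
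\begin{equation}\label{eqn:half}
\int_\alpha^{\pi/2}\frac{U(v)\,dv}{\sqrt{\sin^2v-z^2}}=z^{1-4k}\int_\alpha^{\pi/2}\frac{U(v^*)\,dv}{\sqrt{\sin^2v-z^2}}.
\end{equation}
The right side is finite, so $U(v_0)<\infty$ for almost every $v_0\in(0,\frac\pi2)$. If $\tau$ is real and $v_0\leq\re v\leq\pi-v_0$, then $|\cosh(\tau(\pi-2v))|\leq\cosh(\tau(\pi-2v_0))$. Since the remaining $\tau_r$ are bounded, the convergence statement follows.

Now let $0<u<\frac\pi2$, and write $A=\sin u$ and $B=\sin v$. Multiply \eqref{eqn:half} by $\frac2\pi z(z^2-A^2)^{-1/2}$, integrate over $A<z<1$, and exchange the integrals. The coefficients of $U(v)$ on the left and of $U(v^*)$ on the right are
\[
\frac2\pi\int_A^B\frac{z\,dz}{\sqrt{(z^2-A^2)(B^2-z^2)}}=1,\qquad
\frac2\pi\int_A^B\frac{z^{2-4k}\,dz}{\sqrt{(z^2-A^2)(B^2-z^2)}}=K(u,v),
\]
the second by the substitution $z=(1-p)A+pB$. This proves \eqref{eqn:crossing} for $0<u<\frac\pi2$. Both sides are holomorphic in $u$, so it holds throughout $S$.
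\end{proof}

\section{Strategy and heuristics}\label{sec:strategy}

Nothing in this section is used in the proofs. For small $u$, the left side of \eqref{eqn:crossing} is essentially a Dirichlet series with frequencies $2t_r$ and coefficients $t_r^{4k-3}\widetilde C_r^2$. To isolate $|t_r-T|\leq H$, we take $u=T^{-1}+iy$ and integrate against $e^{2iTy}$ over $0\leq y\leq1/H$.

On the right side we let $v=\xi+iy$ move horizontally. When $\xi$ is comparable to $y$ or larger, $v^*$ stays away from the edges of $S$. This range, together with the small eigenvalues, accounts for the term $TH$ in \eqref{eqn:general}. When $\xi$ is much smaller than $y$, the point $v^*$ is close to $\xi/y+i\log(y/2)$. Then $U(v^*)$ is in effect a sum over $t_r\lesssim y/\xi$, with phases $y^{-2it_r}$. The dominant range is $\xi\sim1/T$, $y\sim1/H$ and $t_r\sim T/H$. The convexity bound alone would show that it contributes $O(T^2/H)$. The oscillation in $y$ saves a further $(T/H)^{1/2}$, which leaves $T^{3/2}H^{-1/2}$.

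\section{Convexity and Weyl bounds from two estimates}\label{sec:proofs}

\textit{From now on, all sums over $r$ are restricted to $t_r>1$ unless another range is shown.} For these $r$, and for $\re u>0$, put
\[
b_r=e^{\pi t_r}C_r^2=t_r^{4k-2}\widetilde C_r^2,\qquad Z(u)=\sum_r\frac{b_r}{t_r}\,e^{-2t_ru}.
\]
By Theorem~\ref{thm:crossing}, $\sum_rb_re^{-2t_r\delta}<\infty$ for every $\delta>0$. The following estimates are proved in Sections~\ref{sec:trivial} and~\ref{sec:averaging}. \textit{In both, $u=x+iy$ and $v=\xi+iy$.}

\begin{prop}[Truncated crossing equation]\label{prop:truncated}
For $0<x\leq1$ and $0\leq y\leq1$,
\[
Z(u)=2\int_{x<\xi<y/2}K(u,v)\sum_rb_re^{-2t_rv^*}\,d\xi+O(|u|^{1-4k}).
\]
The integral is zero if $y\leq2x$.
\end{prop}

\begin{prop}[Average of a dual term]\label{prop:average}
There is an absolute constant $c\in(0,1]$ with the following property. Let $T,H,t\geq1$ and $0<x\leq\xi<1/(2H)$, and set
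\[
J(\xi,t)=\int_{2\xi}^{1/H}(1-Hy)\,e^{2iTy}K(u,v)\,e^{-2tv^*}\,dy.
\]
Then
\[
|J(\xi,t)|\lesssim\frac1{t\sqrt\xi}\int_{2\xi}^{1/H}y^{\frac32-4k}e^{-2ct\xi/y}\,dy.
\]
\end{prop}

\subsection{Convexity bound}

\begin{proof}[Proof of Proposition~\ref{prop:convexity}]
Taking $y=0$ in Proposition~\ref{prop:truncated} gives
\begin{equation}\label{eqn:Z}
Z(x)\lesssim x^{1-4k}\qquad(0<x\leq1).
\end{equation}
Hence $\sum_{N<t_r\leq2N}\widetilde C_r^2\lesssim N^{3-4k}Z(1/N)\lesssim N^2$ for $N\geq1$. Sum over the powers of two $N\leq T$. The terms with $t_r\leq1$ add $O(1)$.
\end{proof}

\subsection{Weyl bound}

\begin{proof}[Proof of Theorem~\ref{thm:Weyl}]
If $H\geq T/2$, then \eqref{eqn:general} follows from Proposition~\ref{prop:convexity}. So assume $1\leq H<T/2$. Then every $t_r$ with $|t_r-T|\leq H$ satisfies $t_r>1$ and $t_r\sim T$. Put $x=1/T$ and
\[
I=\int_0^{1/H}(1-Hy)\,e^{2iTy}Z(x+iy)\,dy.
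\]
Integrating termwise produces Fej\'er's kernel:
\begin{equation}\label{eqn:lower}
\re I=\frac1{2H}\sum_r\frac{b_r}{t_r}\,e^{-2t_r/T}\biggl(\frac{\sin((t_r-T)/H)}{(t_r-T)/H}\biggr)^2
\gtrsim\frac{T^{4k-3}}H\sum_{|t_r-T|\leq H}\widetilde C_r^2 .
\end{equation}

For an upper bound, insert Proposition~\ref{prop:truncated} into $I$. The error term contributes
\[
\lesssim\int_0^\infty|x+iy|^{1-4k}\,dy\lesssim T^{4k-2}.
\]
The main term is an integral over the triangle $x<\xi<y/2<1/(2H)$. Its closure is compact in $S$, so the sum over $r$ converges uniformly there, and the main term equals $2\int_x^{1/(2H)}\sum_rb_rJ(\xi,t_r)\,d\xi$. By Proposition~\ref{prop:average} and \eqref{eqn:Z}, this is
\[
\lesssim\int_x^{1/(2H)}\!\!\int_{2\xi}^{1/H}\xi^{-\frac12}y^{\frac32-4k}Z\Bigl(\frac{c\xi}y\Bigr)\,dy\,d\xi
\lesssim\int_x^\infty\xi^{\frac12-4k}\,d\xi\int_0^{1/H}y^{\frac12}\,dy
\lesssim T^{4k-\frac32}H^{-\frac32}.
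\]
Thus $|I|\lesssim T^{4k-2}+T^{4k-\frac32}H^{-\frac32}$. Comparing with \eqref{eqn:lower} gives \eqref{eqn:general}, and the choice $H=T^{1/3}$ gives \eqref{eqn:Weyl}.
\end{proof}

\begin{rem}[Lattices with cusps]
The proof also applies to cusp forms on a non-cocompact lattice, with the weights $C_r^2$ replaced by the spectral measure of $\rho$. All powers of the Laplacian applied to $\rho$ lie in $L^2$, which justifies differentiating \eqref{eqn:two_point}. After that point we use only that the measure is positive and finite. In particular, we never use Weyl's law or discreteness of the spectrum.
\end{rem}

\section{Trivial bounds}\label{sec:trivial}

Let $R$ be the rectangle $0<\re v\leq\frac\pi2$, $0\leq\im v\leq1$.

\begin{lem}\label{lem:trivial}
For $v\in R$,
\begin{equation}\label{eqn:star}
0<\re v^*\leq\frac\pi2,\qquad \re v^*\sim\frac{\re v}{|v|},\qquad e^{|\im v^*|}\sim\frac1{|v|}.
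\end{equation}
For $u,v\in R$ with $|u|\leq|v|$,
\begin{equation}\label{eqn:K_bound}
|K|+|u|\bigl(|\partial_uK|+|\partial_vK|\bigr)\lesssim|u|^{\frac32-4k}|v|^{-\frac12}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eqn:trig}, both $\sin v$ and $\tan\frac v2$ lie in the closed first quadrant and have modulus $\sim|v|$. We have $\im v^*=\log|\tan\frac v2|$ and $\re v^*=\frac\pi2-\arg\tan\frac v2$. By \eqref{eqn:trig} again, $\sin(\re v^*)=\sin(\re v)/|\sin v|$. This proves \eqref{eqn:star}.

In the first quadrant, $|a+b|\sim|a|+|b|$. So the three quantities occurring in \eqref{eqn:K} satisfy
\[
|z|\gtrsim|u|,\qquad|z+\sin u|\gtrsim|u|,\qquad|z+\sin v|\gtrsim|v|\geq|u|.
\]
As $2-4k<0$, the bound for $K$ follows. Each of the three has bounded derivatives in $u$ and $v$, so differentiating the integrand costs a factor $O(1/|u|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:truncated}]
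For $0<\re w\leq\frac\pi2$,
\begin{equation}\label{eqn:U}
U(w)=\frac12\sum_rb_re^{-2t_rw}+O\bigl(e^{|\im w|}\bigr).
\end{equation}
Indeed, each term of $U$ with $t_r\leq1$ is $O(C_r^2e^{|\im w|})$, and for $t_r>1$ the omitted half $\frac12C_r^2e^{-t_r(\pi-2w)}$ has modulus at most $C_r^2$.

In \eqref{eqn:crossing}, take the path that runs horizontally from $u$ to $\frac\pi2+iy$ and then down to $\frac\pi2$. It stays in $R$, and $|v|\geq|u|$ along it. By \eqref{eqn:U}, the left side of \eqref{eqn:crossing} is $\frac14Z(u)+O(1)$. On the right side, \eqref{eqn:U} and \eqref{eqn:star} give
\[
U(v^*)=\frac12\sum_rb_re^{-2t_rv^*}+O(|v|^{-1}).
\]
Wherever $\re v\geq\frac12\im v$, we have $\re v^*\gtrsim1$, so the sum is $O(1)$ and can be absorbed into the error. This covers the whole path except the part $x<\xi<y/2$ of the horizontal leg. Finally, by \eqref{eqn:K_bound} the errors contribute
\[
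\lesssim|u|^{\frac32-4k}\int|v|^{-\frac32}\,|dv|
\lesssim|u|^{\frac32-4k}\Bigl(1+\int_x^\infty(\xi+y)^{-\frac32}\,d\xi\Bigr)\lesssim|u|^{1-4k}.\qedhere
\]
\end{proof}

\section{Averaging the dual terms}\label{sec:averaging}

We use van der Corput's lemma in the following form \cite[Chapter~VIII, Section~1.2]{Stein}. If $\psi$ is real and smooth on an interval, and $|\psi''|\geq\mu>0$ there, then the integral of $e^{i\psi}$ over the interval is $O(\mu^{-1/2})$, with an absolute constant.

\begin{proof}[Proof of Proposition~\ref{prop:average}]
In the range of integration we have $x\leq\xi\leq y/2$ and $y\leq1/H\leq1$, so $|u|\leq|v|$ and $|u|\sim|v|\sim y$. Write $v^*=\beta(y)+i\gamma(y)$. Then $\beta\sim\xi/y$ by \eqref{eqn:star}. Since $dv^*/dy=-1/\sin v$, \eqref{eqn:trig} gives
\[
\beta'=-\frac{\sin\xi\cosh y}{\sin^2\xi+\sinh^2y},\qquad
\gamma'=\frac{\cos\xi\sinh y}{\sin^2\xi+\sinh^2y},\qquad
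\gamma''=-\frac{\cos\xi\cosh y\,(\sinh^2y-\sin^2\xi)}{(\sin^2\xi+\sinh^2y)^2}.
\]
As $\sin\xi\leq\frac12\sinh y$ and $\xi\leq\frac12$, it follows that $|\beta'|\lesssim\beta/y$ and $-\gamma''\sim y^{-2}$.

The integrand of $J(\xi,t)$ is $he^{i\psi}$, where
\[
h(y)=(1-Hy)K(u,v)e^{-2t\beta},\qquad\psi(y)=2Ty-2t\gamma.
\]
By \eqref{eqn:K_bound} and $H\leq1/y$, the amplitude satisfies
\[
|h'(y)|\lesssim y^{-4k}(1+t\beta)e^{-2t\beta}\lesssim y^{-4k}(t\beta)^{-\frac12}e^{-t\beta}.
\]
The phase satisfies $\psi''\gtrsim t/y^2$ on $[2\xi,y]$, whatever the value of $T$. So by van der Corput's lemma, $E(y)=\int_{2\xi}^ye^{i\psi}$ is $O(y\,t^{-1/2})$. Now integrate by parts. The boundary terms vanish because $E(2\xi)=0$ and $h(1/H)=0$, and we obtain
\[
|J(\xi,t)|=\Bigl|\int_{2\xi}^{1/H}h'(y)E(y)\,dy\Bigr|\lesssim\frac1t\int_{2\xi}^{1/H}y^{1-4k}\beta^{-\frac12}e^{-t\beta}\,dy.
\]
Since $\beta\geq2c\xi/y$ for some absolute constant $c\in(0,1]$, this is the required bound.
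\end{proof}

\end{document}
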